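# Track Layouts of $k$-Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

A *track layout* of a graph partitions its vertices into ordered independent sets, called tracks, so that no two edges between the same two tracks cross. A graph is *$k$-planar* if it can be drawn in the plane with at most $k$ crossings on each edge. Such graphs have bounded track-number, but the published bounds are at least exponential in $k$. We prove that the maximum track-number of a $k$-planar graph is $k^{3/4+o(1)}$. First we construct $k$-planar graphs with track-number $\Omega(k^{3/4}/\sqrt{\log k})$. We then route the edges of any $k$-planar graph through a planar graph, along paths of bounded length and with almost linear congestion. Next we extend a refinement technique of Dujmović, Pór and Wood from edges to bundles of edges. This confines the crossings of a layout to small cells, where a random colouring removes them. As corollaries we obtain a sublinear bound on the acyclic chromatic number of $k$-planar graphs, and a product structure theorem with an almost linear complete factor.

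## 1 Introduction

Informally, a track layout places the vertices of a graph on a few lines so that the edges between any two lines do not cross. This paper determines how the number of lines needed grows with the number of crossings per edge in an ordinary drawing. All graphs are finite and simple.

A *track assignment* of a graph $G$ is a partition of $V(G)$ into independent sets, called *tracks*, each with a total order. Edges $uv$ and $xy$ form an *X-crossing* if $u<x$ in one track and $y<v$ in another. A *$(q,t)$-track layout* is an assignment with $t$ tracks, together with a $q$-colouring of the edges in which no X-crossing is monochromatic. When $q=1$ we speak of a *track layout*. The *track-number* $\mathsf{tn}(G)$ is the least number of tracks in a track layout of $G$. The basic theory of these layouts is due to Dujmović, Pór and Wood [10].

For $k\geq1$, a graph is *$k$-planar* if it has a drawing in the plane in which every edge is involved in at most $k$ crossings, and no three edges cross at one point. Dujmović *et al.* [8] proved that planar graphs, and $k$-planar graphs for fixed $k$, have bounded queue-number. By [10] they also have bounded track-number. Bekos *et al.* [3] recently derived explicit bounds from product structure theorems, including $2^{O(k^6)}$ for $k$-planar graphs. Other routes, through queue-number [8, 10] or blocking partitions [7], also give bounds that are at least exponential in $k$. Table 1 lists the relevant results.

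Table 1: Upper bounds on the track-number.

| graph family | track-number | reference |
| --- | --- | --- |
| $m$ edges | $15m^{2/3}$ | Dujmović and Wood [12] |
| planar | $225$ | Pupyrev [16] |
| $1$-planar | $375$ | Bekos *et al.* [3] |
| $k$-planar | $2^{O(k^6)}$ | Bekos *et al.* [3] |
| $k$-planar | $k^{3/4+o(1)}$ | Theorem 1 |
| $k$-planar, $d$-degenerate | $\sqrt d\,k^{1/2+o(1)}$ | Theorem 4 |

Our main result determines the exponent of growth.

**Theorem 1.** *For large $k$, the maximum track-number of a $k$-planar graph is at least $\Omega(k^{3/4}/\sqrt{\log k})$ and at most $k^{3/4+O(1/\log\log k)}$.*

The exponent exceeds the exponent $2/3$ for graphs with $k$ edges. It is also out of reach of the method in [3] with a factor of constant tree-width, which cannot give $o(k)$ tracks (see Section 6).

The upper bound rests on the key idea of [10]. There, the crossings between two crossing-free edge sets are destroyed by cutting the tracks at greedily chosen vertices and colouring the pieces periodically. Many edge sets are then handled by taking the product of these colourings over all pairs. We apply this idea to edge sets that are crossing-free only at a coarse scale. The crossings are no longer destroyed, but they are confined to sets of $k^{1+o(1)}$ vertices.

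In Section 2 we collect known tools and prove the lower bound. In Section 3 we route a $k$-planar graph through a planar graph. Section 4 turns such a routing into a vertex ordering whose crossings are confined to small cells. Section 5 removes these crossings and completes the proof of Theorem 1. Section 6 gives two corollaries, and Section 7 lists open problems.

### 1.1 Definitions

Vertex colourings need not be proper unless we say so. To *refine* a track assignment by a colouring $\phi$ is to split each track according to $\phi$, keeping the order. Whenever we write an X-crossing as $uv,xy$, the vertices $u$ and $x$ share a track. This X-crossing *survives* $\phi$ if $\phi(u)=\phi(x)$ and $\phi(v)=\phi(y)$. The X-crossings of the refinement are exactly those that survive.

Given a partition of $V(G)$, the *quotient* has the parts as vertices, and two parts are adjacent if an edge of $G$ joins them. A graph is *$d$-degenerate* if every non-empty subgraph has a vertex of degree at most $d$. Such a graph has an orientation with out-degree at most $d$. Conversely, a graph with such an orientation is properly $(2d+1)$-colourable.

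## 2 Basics

### 2.1 Known Results

The first lemma is the result of Dujmović, Pór and Wood on which we build.

**Lemma 1.** [10, Lemma 12] *Every $(q,2)$-track layout can be refined to a track layout with $2\cdot4^{\binom q2}$ tracks.*

A proper colouring is *acyclic* if no cycle is bichromatic. The tracks of a track layout form an acyclic colouring [10]. Thus the acyclic chromatic number satisfies
$$\chi_{\rm a}(G)\leq\mathsf{tn}(G).\tag{1}$$

**Lemma 2.** [1] (see [10, Lemma 10]) *Suppose that each edge of a graph has one of $q$ labels. Then every acyclic $c$-colouring can be refined to a $cq^{c-1}$-colouring in which all edges between any two given colour classes have the same label.*

**Lemma 3.** [16] *Every planar graph has track-number at most $225$.*

**Lemma 4.** [17, Lemma 2.3] *Let a connected planar graph have non-negative vertex weights and a rooted spanning tree. Then there are three paths in the tree, each starting at the root, whose deletion leaves only components with at most half the total weight.*

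Pach and Tóth [15] proved that $k$-planar graphs on $n$ vertices have at most $4.108\sqrt k\,n$ edges. Hence:

**Lemma 5.** *Every $k$-planar graph is $\lfloor9\sqrt k\rfloor$-degenerate.*

We also use the Lovász Local Lemma [13] in its symmetric form. Suppose that each of finitely many events has probability at most $p$, and is mutually independent of all but at most $\Delta$ of the others. If $ep(\Delta+1)\leq1$, then with positive probability none of the events occurs.

### 2.2 The Lower Bound

Our construction adds about $k$ random edges to a disjoint union of cliques, each of which has about $k$ edges.

**Theorem 2.** *For large $k$, there is a $k$-planar graph with track-number $\Omega(k^{3/4}/\sqrt{\log k})$.*

*Proof.* Let $s=\lfloor\sqrt{k/2}\rfloor$, and let $n$ be the largest multiple of $s$ not exceeding $\sqrt{ks/(96\ln k)}$. Then $n=\Theta(k^{3/4}/\sqrt{\log k})$ and $n\leq k$. Let $G_0$ consist of $n/s$ disjoint copies of $K_s$. Select each pair of vertices independently with probability $p=48(\ln k)/s$. Let $G$ be obtained from $G_0$ by making every selected pair an edge.

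Fix a track assignment of $G_0$ with at most $n/4$ tracks. Call a vertex *inner* if it is neither first nor last in its track. At least $n/2$ vertices are inner. By convexity, the number of ordered pairs $(x,y)$ of distinct inner vertices in a common clique is at least
$$\frac ns\cdot\frac s2\Big(\frac s2-1\Big)\geq\frac{ns}8 .$$
For such a pair, let $x^-$ be the predecessor of $x$ and let $y^+$ be the successor of $y$. If $\{x^-,y^+\}$ is selected, then it forms an X-crossing with $xy$. The map $(x,y)\mapsto(x^-,y^+)$ is injective, so there are at least $ns/16$ such unordered pairs. Thus the assignment is a track layout of $G$ with probability at most $e^{-pns/16}=k^{-3n}$.

There are at most $n!\,2^n\leq n^{2n}$ assignments. Hence $\mathsf{tn}(G)\leq n/4$ with probability at most $k^{-n}<\frac12$. By Markov's inequality, with probability at least $\frac12$, at most $pn^2\leq k/2$ pairs are selected. Fix an outcome with $\mathsf{tn}(G)>n/4$ and at most $k/2$ selected pairs.

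Place the vertices generically on a circle, with each clique consecutive, and draw the edges straight. An edge can cross an edge of a clique only if it has an end in that clique. So each edge has at most $2\binom s2+k/2\leq k$ crossings. □

## 3 Planar Routings

An *$(r,w)$-routing* of a graph $G$ consists of a planar graph $H$ with $V(G)\subseteq V(H)$, and a $uv$-path in $H$ for each edge $uv$ of $G$, called its *route*, such that:

- every route has length at most $r$, and has no internal vertex in $V(G)$; and
- every vertex of $H-V(G)$ is on at most $w$ routes.

This is a special case of the shortcut systems of Dujmović, Morin and Wood [9]. Placing a vertex at each crossing of a $k$-planar drawing gives a $(k+1,2)$-routing. We need much shorter routes.

**Theorem 3.** *For all integers $k,h\geq1$, every $k$-planar graph has a $(300h,\ 25000\,hk^{1+1/h})$-routing.*

We obtain Theorem 3 by contracting connected sets of crossings. Distel *et al.* [7] also shorten paths by contraction, using much larger sets. The planar models of string graphs found by Davies [6] and by Chang *et al.* [5] are closely related. They control the diameter of the contracted sets, which here would bound their size by a high power of $k$, whereas we need almost linear size. The idea of keeping new shortest paths away from old ones appears in the buffered cop decompositions of Chang *et al.* [4].

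### 3.1 The Partition Lemma

**Lemma 6.** *Let $k,h\geq1$ be integers. Let $X$ be a planar graph with a family of paths, called curves. Suppose that every curve has at most $k$ vertices, and every vertex is on at most two curves. Then $V(X)$ has a partition into connected parts of size at most $12500\,hk^{1+1/h}$ with the following property. For every curve $C$, the parts containing the ends of $C$ are joined in the quotient by a path that consists of at most $293h$ parts, all of which meet $C$.*

*Proof.* We may assume that $X$ is connected. Let $b\geq2$ be the least power of two with $b^{2h}\geq k$, so that $b^2\leq4k^{1/h}$. Put
$$D=20h\qquad\text{and}\qquad s=156\,b^2Dk\leq12500\,hk^{1+1/h}.$$
Since $k^2\leq b^{4h}$ and $2^{16h-2}>624D$, we have
$$b^D>4ks.\tag{2}$$

Attach a new leaf $\rho$ to $X$. It lies on no curve and will lie in no part. We maintain a growing set $U$ of *used* vertices that always induces a connected subgraph. Initially $U=\{\rho\}$. The parts will be of two kinds, *hubs* and *clumps*.

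*Splitting.* Let $Q$ be a component of $X-U$ with non-negative vertex weights. Contract $U$ to a root of weight zero, delete the other components of $X-U$, and take a breadth-first spanning tree from the root. The depth of a vertex of $Q$ is its distance to $U$ in $X$. Let $L$ be the set of non-root vertices on the three paths given by Lemma 4. By extending a path if necessary, we may assume that $L\neq\emptyset$. Every component of $Q-L$ has at most half the weight of $Q$.

For $i\geq0$, let *band $i$* be the set of vertices of $L$ with depth in $\{ik+1,\dots,(i+1)k\}$. Each band has at most $3k$ vertices and induces at most three components. The components of band $0$ are called *seeds*, and the components of the other bands are hubs. Add $L$ to $U$, which remains connected. We call this operation *splitting $Q$*.

*Regions.* We build a rooted tree of *regions*, starting with $X-\rho$. Each region is a component of $X-U$ until it is processed. Processing a region $R$ produces a set $Z(R)\subseteq V(R)$, and the components of $X[Z(R)]$ are the *clumps of $R$*. Let $N(R)$ be the set of vertices on curves that meet $Z(R)$.

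Let $R$ be a region with proper ancestors $R_0,\dots,R_{i-1}$, listed from the root. Call their clumps *old*. Give each vertex $v$ of $R$ the weight
$$\omega_R(v)=\sum_{j<i,\ v\in N(R_j)}b^{\,i-j},$$
and let $W(R)$ be the total weight of $R$. Process $R$ as follows.

1. Split $R$. Then, as long as some component of $R-U$ has weight greater than $W(R)/(2b)$, split it. Let $R^*$ be $R$ minus the hubs just created, and initialise $Z(R)$ to be the union of the seeds just created.

2. Look for a subpath of a curve, with all its internal vertices in $R^*$, that joins a clump $K$ of $R$ either to another clump of $R$, or to an old clump not adjacent to $K$. If there is one, add its internal vertices to $Z(R)$ and to $U$, update the clumps of $R$, and repeat.

3. Make the components of $R-U$ the children of $R$.

Step 1 performs fewer than $4b$ splits. This is clear if $W(R)=0$. Otherwise every component that is split has weight greater than $W(R)/(2b)$. If one such component properly contains another, then it is at least twice as heavy. So for $0\leq a\leq\log_2b$, those with weight in $(W(R)/2^{a+1},W(R)/2^a]$ are pairwise disjoint, and there are fewer than $2^{a+1}$ of them. Summing over $a$ gives the bound.

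Hence $R$ has fewer than $12b$ seeds, with at most $12bk$ vertices in total. Each clump of $R$ contains a seed at all times, so $R$ has fewer than $12b$ clumps. Every iteration of Step 2 merges two clumps or makes a clump adjacent to a further old clump, so Step 2 terminates. Each region uses at least one vertex. Therefore the whole process terminates, and the hubs and clumps partition the original vertex set into connected parts.

**Claim 1.** Every curve $C$ meets at most six hubs.

*Proof.* Suppose that a split creates a hub meeting $C$. Just before the split, $C$ has a vertex at distance more than $k$ from $U$, so $C$ is disjoint from $U$. Thus there is only one such split, and $C$ lies in the component being split. The depths along $C$ take at most $k$ consecutive values. So $C$ meets at most two bands, and hence at most six hubs. □

**Claim 2.** Every region $R$, with proper ancestors $R_0,\dots,R_{i-1}$, satisfies:

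(a) $W(R)\leq4bks$;

(b) if $R$ meets $N(R_j)$, then $i-j\leq D$; and

(c) $|Z(R)|\leq s$.

*Proof.* We use induction on $i$. The root region has weight zero. Otherwise let $R'=R_{i-1}$. For each vertex $v$ of $R$, we have $\omega_R(v)=b\,\omega_{R'}(v)+b$ if $v\in N(R')$, and $\omega_R(v)=b\,\omega_{R'}(v)$ if not. By Step 1 for $R'$, the $\omega_{R'}$-weight of $R$ is at most $W(R')/(2b)$. Also $|N(R')|\leq2k|Z(R')|\leq2ks$. Hence $W(R)\leq W(R')/2+2bks\leq4bks$, which proves (a).

If $R$ meets $N(R_j)$, then $b^{i-j}\leq W(R)<b^{D+1}$ by (a) and (2). This proves (b).

For (c), fewer than $12b$ iterations of Step 2 join two clumps of $R$. Every other iteration joins a clump $K$ to an old clump $K'$. Charge it to the pair formed by $K'$ and a seed in $K$. No pair is charged twice, since the clump containing that seed stays adjacent to $K'$. By (b), $K'$ belongs to one of the last $D$ ancestors of $R$. So there are at most $12b\cdot12bD$ such iterations. Each iteration adds at most $k$ vertices, and thus
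$$|Z(R)|\leq(12b+12b+144b^2D)k\leq s.\qquad\square$$

In particular, every part has at most $s$ vertices.

**Claim 3.** Let $P$ be a subpath of a curve that meets no hub. Then the parts containing the ends of $P$ are joined in the quotient by a walk through at most $2D+1$ clumps, all of which meet $P$.

*Proof.* Let $R$ be the deepest region containing $P$. Then $P$ lies in $R^*$. It meets $Z(R)$, since otherwise it would lie in a child of $R$. As Step 2 has terminated, $P$ meets exactly one clump of $R$. Call this the *top clump* of $P$, and denote it by $K_0$.

Let $u$ be an end of $P$. If $u\notin K_0$, let $P_1$ be the maximal subpath of $P$ that starts at $u$ and avoids $K_0$. Then $P_1$ lies in a child of $R$. So its top clump $K_1$ belongs to a proper descendant $R''$ of $R$, and $P_1$ lies in $(R'')^*$. A subpath of $P$ joins $K_1$ to $K_0$ with all its internal vertices in $P_1$. By Step 2 for $R''$, the clumps $K_1$ and $K_0$ are adjacent.

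Repeating this argument with $P_1$ in place of $P$, we obtain a path of clumps $K_0,K_1,\dots,K_a$ with $u\in K_a$. These clumps meet $P$, and each belongs to a proper descendant of the region of the previous one. The region of $K_a$ meets $N(R)$, so $a\leq D$ by Claim 2(b). Combine the paths for the two ends of $P$. □

Finally, traverse a curve $C$, and on entering a hub, jump to the last vertex of $C$ in that hub. By Claim 1, we visit at most six hubs and at most seven subpaths that meet no hub. By Claim 3, we obtain a walk in the quotient through at most $6+7(2D+1)\leq293h$ parts, all meeting $C$. This walk contains the required path. □

### 3.2 Drawings into Routings

*Proof of Theorem 3.* Take a $k$-planar drawing of $G$. We may assume that no edge crosses itself. Insert a new vertex at each crossing, subdivide each uncrossed edge once, and merge parallel edges. Let $X$ be the subgraph of the resulting planar graph induced by the new vertices. The interior of each edge of $G$ is a path of $X$ with between $1$ and $k$ vertices, and each vertex of $X$ is on at most two of these paths.

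Apply Lemma 6 with these paths as the curves. Contract every part to obtain a planar graph $H$ with $V(G)\subseteq V(H)$. Route each edge $uv$ from $u$, along the path of parts given by Lemma 6, to $v$. This route has length at most $293h+1$. A part lies only on the routes of curves that meet it, and there are at most $25000\,hk^{1+1/h}$ such curves. □

## 4 Chains and Cells

A $k$-planar graph may contain a clique of order about $\sqrt k$, so we cannot start from a track assignment with few tracks. We start from a vertex ordering $\sigma$ instead. The *double* of $(G,\sigma)$ is the 2-track assignment whose tracks $A$ and $B$ are copies of $V(G)$ ordered by $\sigma$. It has the two edges $u_Av_B$ and $v_Au_B$ for each edge $uv$ of $G$. A colouring of $V(G)$ colours both copies of each vertex.

**Lemma 7.** *If no X-crossing of the double survives a colouring $\phi$ of $V(G)$, then the colour classes of $\phi$, ordered by $\sigma$, form a track layout of $G$.*

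*Proof.* For each edge $uv$, the edges $u_Av_B$ and $v_Au_B$ form an X-crossing, so $\phi(u)\neq\phi(v)$. An X-crossing $uv,xy$ between two colour classes would give the surviving X-crossing $u_Av_B,x_Ay_B$. □

### 4.1 Routings into Chains

Consider a 2-track assignment $\{A,B\}$. An *$M$-chain* is a set of edges partitioned into non-empty *bundles* $\gamma_1,\gamma_2,\dots$, each with at most $M$ edges, with the following property. Whenever $uv\in\gamma_i$ and $xy\in\gamma_j$ with $i<j$ and $u,x\in A$, we have $u\leq x$ and $v\leq y$. Thus two edges of a chain can cross only if they are in the same bundle.

**Lemma 8.** *Let $m\geq1$ be an integer. Let $E$ be a set of edges in a 2-track assignment, each of which forms an X-crossing with at most $m$ edges of $E$. Then $E$ is the union of two $2m$-chains.*

*Proof.* List $E$ as $e_1,e_2,\dots$, sorted by the end in $A$, with ties broken by the end in $B$. Let $\pi(i)$ be the position of $e_i$ when the roles of $A$ and $B$ are exchanged. For $i<j$, the edges $e_i$ and $e_j$ cross if and only if $\pi(i)>\pi(j)$. Hence $|\pi(i)-i|\leq m$ for all $i$.

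If $j\geq i+2m$, then $\pi(j)\geq j-m\geq i+m\geq\pi(i)$. In this case each end of $e_i$ precedes or equals the corresponding end of $e_j$. Cut the list into consecutive bundles of $2m$ edges, the last possibly smaller. The odd bundles form one chain and the even bundles form the other. □

The next proof classifies paths by the tracks that they visit, as Dujmović and Wood [11] do for subdivisions.

**Lemma 9.** *Let $r,w\geq1$ be integers. If $G$ has an $(r,w)$-routing, then $G$ has a vertex ordering for which the edge set of the double is the union of at most $2\cdot225^{r+2}$ sets, each a $4rw$-chain.*

*Proof.* By Lemma 3, the planar graph $H$ of the routing has a track layout with $225$ tracks. Concatenate the tracks, and let $\sigma$ be the induced ordering of $V(G)$. The *type* of an edge $u_Av_B$ of the double is the sequence of tracks visited by the route from $u$ to $v$. There are at most $225^{r+2}$ types.

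Suppose that two edges of the same type cross. Let their routes be $u_0,\dots,u_\ell$ and $x_0,\dots,x_\ell$, where $u_0<x_0$ and $u_\ell>x_\ell$. For each $i$, the vertices $u_i$ and $x_i$ share a track of $H$. If they were distinct for all $i$, then for some $i$ we would have $u_i<x_i$ and $u_{i+1}>x_{i+1}$, which is an X-crossing in $H$. So the routes share an internal vertex.

Each route corresponds to two edges of the double. Hence each edge of the double crosses at most $2rw$ edges of its own type. Apply Lemma 8 to each type. □

### 4.2 Chains into Cells

An *$M$-cell* of a graph is a pair $(S,F)$, where $S$ is a set of at most $2M$ vertices, and $F$ is a set of at most $M$ edges with both ends in $S$. The cell *covers* a pair of edges if all their ends are in $S$ and at least one of the two edges is in $F$. Note that $S$ may induce many more than $M$ edges.

The following lemma is the heart of the upper bound. It extends Lemma 11 of [10] from edges to bundles. The number of colours does not depend on $M$.

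**Lemma 10.** *There is an absolute constant $c$ with the following property. Let $E_1$ and $E_2$ be $M$-chains, possibly equal, in a 2-track assignment $\{A,B\}$. Then there is a $c$-colouring of $A\cup B$ and a family of $M$-cells such that:*

(a) *every vertex is in at most four cells; and*

(b) *every surviving X-crossing between an edge of $E_1$ and an edge of $E_2$ is covered by a cell.*

*Proof.* The *span* of a bundle in a track is the smallest interval containing the ends of its edges in that track. In each track, choose *landmarks* $p_1<p_2<\cdots$ greedily as follows. Let $p_1$ be the first vertex. If $p_i$ is not the last vertex, consider the successor of $p_i$ and the right ends of all spans, of bundles in either chain, that start at or before $p_i$. Let $p_{i+1}$ be the rightmost of these vertices.

A *gap* is a non-empty interval consisting of all the vertices strictly between two consecutive landmarks. The *blocks* of the track are its gaps and its single landmarks, numbered from left to right. Write $[z]$ for the block containing $z$. The blocks have two properties.

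(i) *Every span meets at most four blocks, and these are consecutive.* Indeed, if $p_i$ is the first landmark at or after the start of the span, then the span does not extend beyond $p_{i+1}$.

(ii) *Every gap $\alpha$ has an owner, which is a bundle of some chain $E_a$ that contains every edge of $E_a$ with an end in $\alpha$.* Indeed, if $\alpha$ lies between $p_i$ and $p_{i+1}$, then the span of some bundle contains both $p_i$ and $p_{i+1}$. By the definition of a chain, no other bundle of that chain has an end in $\alpha$. Fix one such bundle as the owner.

Let $Q$ be the quotient, with respect to the blocks, of the graph with edge set $E_1\cup E_2$. It inherits a 2-track assignment. Label each edge $\alpha\beta$ of $Q$ by the set of those $a\in\{1,2\}$ for which $E_a$ has an edge between $\alpha$ and $\beta$.

Colour each edge $\alpha\beta$ of $Q$, where $\alpha\subseteq A$, by one element of its label together with the number of $\alpha$ modulo $4$. A monochromatic X-crossing in $Q$ would come from two crossing edges of one chain, and hence of one bundle. Their blocks in $A$ would be distinct and congruent modulo $4$, contrary to (i). So we have an $(8,2)$-track layout of $Q$.

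Refine this layout by Lemma 1. The resulting colouring is acyclic, so we can refine it by Lemma 2 using the three possible labels. Refine once more by the block numbers modulo $4$. We obtain a colouring of the blocks, with a bounded number of colours, such that:

(iii) *any two edges of $Q$ between the same two colour classes have the same label and do not cross.*

Colour each vertex $z$ by the colour of $[z]$ together with the set of those $a$ for which $z$ is incident to an edge of $E_a$. Call $z$ *full* if this set is $\{1,2\}$.

We define one cell for each edge $\alpha\beta$ of $Q$ that has label $\{1,2\}$ and joins two gaps $\alpha\subseteq A$ and $\beta\subseteq B$. Let $S$ be the set of full vertices in $\alpha\cup\beta$, and let $F$ be the set of edges of the owner of $\alpha$ with both ends in $S$. By (ii), each full vertex of a gap is incident to an edge of its owner. Thus a gap has at most $M$ full vertices, and $(S,F)$ is an $M$-cell. Also by (ii), the owners of $\alpha$ and of $\beta$ each contain an edge between $\alpha$ and $\beta$. So by (i), each gap takes part in at most four cells. This proves (a).

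Now let $uv\in E_1$ and $xy\in E_2$ form a surviving X-crossing. Then all four vertices are full. By (iii), the edges $[u][v]$ and $[x][y]$ of $Q$ both have label $\{1,2\}$, and they do not cross. Hence $[u]=[x]$ or $[v]=[y]$.

Suppose that $[u]=[x]$. Since $u\neq x$, this block is a gap. By (ii) and the labels, its owner has an edge to $[v]$ and an edge to $[y]$. These two blocks have congruent numbers modulo $4$, so $[v]=[y]$ by (i). Symmetrically, $[v]=[y]$ implies $[u]=[x]$.

Thus both edges join the same two blocks, which are gaps, and these gaps define a cell $(S,F)$ containing $u,v,x,y$. One of the two edges lies in the chain of the owner of the gap in $A$. By (ii), that edge is in $F$. This proves (b). □

As in Lemma 12 of [10], we pass from two chains to many by taking a product over all pairs.

**Lemma 11.** *Suppose that the edge set of the double of $(G,\sigma)$ is the union of $T$ sets, each an $M$-chain. Then there is a $c^{2T^2}$-colouring $\phi_0$ of $V(G)$ and a family of $M$-cells of $G$, with each vertex in at most $8T^2$ cells, such that the following holds. Whenever an X-crossing $u_Av_B,x_Ay_B$ survives $\phi_0$, some cell covers the edges $uv$ and $xy$ of $G$, which may coincide.*

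*Proof.* Apply Lemma 10 to each of the $T^2$ ordered pairs of chains. Let $\phi_0(v)$ be the vector of all the colours given to $v_A$ and $v_B$. An X-crossing that survives $\phi_0$ also survives the colouring for the pair of chains containing its two edges. So it is covered by a cell of the double. Project all the cells to $G$ by identifying $v_A$ and $v_B$ with $v$. □

## 5 Cells into Tracks

It remains to destroy the crossings inside the cells. Following Alon, McDiarmid and Reed [2], we colour at random and apply the Local Lemma. Here the random colouring does not remove every conflict. It leaves a sparse graph of conflicts, which we then colour properly.

**Lemma 12.** *Let $d,M,\lambda$ be positive integers with $d\leq M$. Let $G$ be a $d$-degenerate graph with a family of $M$-cells, such that each vertex is in at most $\lambda$ cells. Then $V(G)$ has a colouring with $O\big(\lambda\sqrt{dM}\log^2(2\lambda M)\big)$ colours such that, for every cell $(S,F)$:*

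(a) *the colouring is proper on $G[S]$; and*

(b) *no edge of $F$ receives the same pair of colours as an edge of $G[S]$ disjoint from it.*

*Proof.* Orient $G$ with out-degree at most $d$. Put
$$t=\lceil2\sqrt{dM}\rceil\qquad\text{and}\qquad j=\lceil\log_2(100\lambda M^3)\rceil .$$
Choose $\psi(v)\in\{1,\dots,t\}$ uniformly and independently for each vertex $v$.

Fix a cell $(S,F)$. Call a vertex of $S$ *heavy* if it is incident to more than $t$ edges of $F$, and *light* otherwise. At most $2M/t\leq t$ vertices are heavy.

For $y\in S$, a *triple at $y$* is a triple $(x,u,v)$ such that $y,x,u,v$ are distinct vertices of $S$, the vertex $x$ is an out-neighbour of $y$, the edge $uv$ is in $F$, and $u$ is light. There are at most $2dM$ triples at $y$. A triple is *live* if $\psi(u)=\psi(x)$ and $\psi(v)=\psi(y)$. A sequence of triples $(x_i,u_i,v_i)$ at $y$ is *fresh* if, for each $i$, neither $u_i$ nor $v_i$ occurs in an earlier triple.

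Call the cell *bad* if one of the following holds for some $y\in S$.

1. At least $j$ vertices of $Y\setminus\{y\}$ have colour $\psi(y)$, where $Y$ is the set of heavy vertices, or the set of out-neighbours of $y$ in $S$, or the set of $F$-neighbours of some light vertex.

2. There is a fresh sequence of $j$ live triples at $y$.

In (1) there are at most $2M+2$ sets $Y$, each of size at most $t$. For each of them the probability is at most $\binom tjt^{-j}\leq2^{1-j}$. In (2), expose the colours of a fixed fresh sequence in order. Each triple is live with conditional probability $t^{-2}$. So (2) has probability at most $(2dM/t^2)^j\leq2^{-j}$.

Thus the cell is bad with probability at most $2M(4M+5)2^{-j}\leq18M^22^{-j}$. This event depends only on the colours in $S$, and $S$ meets at most $2M(\lambda-1)$ other cells. Since $e\cdot18M^22^{-j}\cdot2M\lambda\leq1$, the Local Lemma gives a colouring $\psi$ with no bad cell.

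Define a *conflict digraph* on $V(G)$. For each cell $(S,F)$ and each $y\in S$, add arcs from $y$ to:

- every heavy vertex other than $y$ with colour $\psi(y)$;
- every out-neighbour of $y$ in $S$ with colour $\psi(y)$; and
- the vertex $v$, for every live triple $(x,u,v)$ at $y$.

There are fewer than $j$ arcs of each of the first two kinds. For the third kind, take a maximal fresh sequence of live triples at $y$. It involves fewer than $3j$ vertices, and every live triple has its $u$ or its $v$ among them. By (1), each light vertex $u$ accounts for fewer than $j$ vertices $v$. So the arcs of the third kind have fewer than $3j+3j^2$ distinct heads.

The conflict digraph therefore has out-degree at most $8\lambda j^2$, and it has a proper colouring $\psi'$ with $16\lambda j^2+1$ colours. We claim that $\phi=(\psi,\psi')$ is the desired colouring. It has the stated number of colours, and the arcs of the second kind give (a).

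Suppose that $uv\in F$ and a disjoint edge $xy$ of $G[S]$ violate (b). Name the vertices so that $x$ is an out-neighbour of $y$, and $\phi(u)=\phi(x)$, and $\phi(v)=\phi(y)$. If $u$ is heavy, then there is an arc from $x$ to $u$. If $u$ is light, then $(x,u,v)$ is a live triple at $y$, and there is an arc from $y$ to $v$. Either arc contradicts the choice of $\psi'$. □

**Theorem 4.** *For $d\geq1$ and large $k$, every $d$-degenerate $k$-planar graph $G$ satisfies*
$$\mathsf{tn}(G)\leq\sqrt d\;k^{1/2+O(1/\log\log k)} .$$

*Proof.* By Lemma 5 we may assume that $d\leq9\sqrt k$. Let $h\geq1$ be an integer. By Theorem 3 and Lemma 9, there is an ordering $\sigma$ for which the double is the union of $T=2^{O(h)}$ sets, each an $M$-chain. Here we may take $M=\Theta(h^2k^{1+1/h})$ with $M\geq d$.

Let $\phi_0$ and the cells be given by Lemma 11. Let $\phi_1$ be given by Lemma 12 with $\lambda=8T^2$. Put $\phi=(\phi_0,\phi_1)$.

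Suppose that an X-crossing $u_Av_B,x_Ay_B$ of the double survives $\phi$. Then some cell covers $uv$ and $xy$. Note that $u\neq x$ and $v\neq y$. If $v=x$ or $u=y$, then $\phi_1(u)=\phi_1(v)$, contrary to Lemma 12(a). Otherwise the two edges are disjoint, contrary to Lemma 12(b). So no X-crossing survives, and Lemma 7 gives
$$\mathsf{tn}(G)\leq c^{2T^2}\cdot O\big(T^2\sqrt{dM}\,\log^2(TM)\big)\leq2^{2^{O(h)}}\sqrt d\;k^{1/2+1/(2h)}\log^2k .$$

Take $h=\lfloor\delta\log\log k\rfloor$ for a sufficiently small absolute constant $\delta>0$. Then the first factor is at most $2^{\sqrt{\log k}}$, and the result follows. □

*Proof of Theorem 1.* The lower bound is Theorem 2. The upper bound follows from Theorem 4 and Lemma 5. □

## 6 Colourings and Products

The bounds of van den Heuvel and Wood [14] on strong colouring numbers show that $k$-planar graphs have acyclic chromatic number $O(k)$. Theorem 1 and (1) give a sublinear bound.

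**Corollary 1.** *Every $k$-planar graph has acyclic chromatic number at most $k^{3/4+o(1)}$.* □

Let $\boxtimes$ denote the strong product of graphs. Distel *et al.* [7] proved that every $k$-planar graph is a subgraph of $J\boxtimes P\boxtimes K_{f(k)}$, where $P$ is a path, $J$ has tree-width at most an absolute constant, and $f$ is a rapidly growing function. Theorem 3 makes $f$ almost linear.

**Corollary 2.** *For all integers $k,h\geq1$, every $k$-planar graph is a subgraph of $J\boxtimes P\boxtimes K_\ell$, where $P$ is a path, $J$ has tree-width $O(h^3)$, and $\ell=O(h^4k^{1+1/h})$.*

*Proof.* Every planar graph $H$ is a subgraph of $J_0\boxtimes P_0\boxtimes K_3$, where $J_0$ has tree-width at most $3$ and $P_0$ is a path [8]. Consider a family of paths in $H$ of length at most $r$, such that each vertex is internal to at most $w$ of them. Dujmović, Morin and Wood [9] proved that the graph obtained by joining the ends of each path is a subgraph of $J\boxtimes P\boxtimes K_{3w(r^3+3r)}$, where $J$ has tree-width at most $\binom{r+3}3-1$. Apply this to the routing in Theorem 3. □

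The exponent of $k$ in Corollary 2 cannot be less than $1$. To see this, add a dominating vertex to a cubic expander, choosing the order so that the result has $\Theta(k)$ vertices and at most $k$ edges. This graph is $k$-planar and has tree-width $\Omega(k)$. In any product $J\boxtimes P\boxtimes K_\ell$ it occupies at most three vertices of $P$. Hence $\ell=\Omega(k)$ whenever $J$ has constant tree-width. The number of tracks in the construction of [3] is proportional to $\ell$, so that construction cannot yield Theorem 1.

## 7 Open Problems

Theorem 1 leaves a factor of $k^{o(1)}$ undetermined. Is the maximum track-number of a $k$-planar graph within a polylogarithmic factor of $k^{3/4}$? Our loss comes from the trade-off in Theorem 3 and from the product over all pairs of chains in Lemma 11.

Complete graphs show that the acyclic chromatic number of a $k$-planar graph can be $\Omega(\sqrt k)$, while Corollary 1 gives $k^{3/4+o(1)}$. What is the correct exponent? Finally, how does the track-number depend jointly on $g$ and $k$, for graphs drawn on a surface of Euler genus $g$ with at most $k$ crossings per edge?
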